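\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Ex}{\mathbb E}
\newcommand{\miss}{\operatorname{miss}}

\title{The Erd\H{o}s--Faudree Problem on Neighbourhoods of Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(n)$ be the largest integer such that every graph with $n$ vertices and more than $n^2/4$ edges has a triangle and $h(n)$ other vertices, each adjacent to at least two vertices of the triangle. Erd\H{o}s and Faudree conjectured that $h(n)=(1/2-o(1))n$, and Erd\H{o}s asked to determine $h(n)$ should this fail. Ma and Tang disproved the conjecture, which left $h(n)/n$ between $1/6$ and $0.4189$. We answer the question of Erd\H{o}s up to an additive constant, showing that $h(n)=\frac{36-5\sqrt3}{66}\,n+O(1)$.
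\end{abstract}

\section{Introduction}
By Mantel's theorem, a graph with $n$ vertices and more than $n^2/4$ edges contains a triangle. Many problems in extremal graph theory ask how well connected to the rest of the graph such a triangle can be taken. The best known example concerns books. Confirming a conjecture of Erd\H{o}s, Edwards and, independently, Khad\v{z}iivanov and Nikiforov proved that some edge lies in more than $n/6$ triangles, and the constant $1/6$ is optimal (see \cite{BN}).

In this paper we allow all three edges of the triangle to contribute. For a triangle $T$, let $Y(T)$ be the set of vertices with at least two neighbours in $T$. Let $h(n)$ be the minimum of $\max_T|Y(T)\setminus T|$ over all graphs with $n$ vertices and more than $n^2/4$ edges. Erd\H{o}s and Faudree conjectured that $h(n)=(1/2-o(1))n$. Stating this in 1993, Erd\H{o}s \cite{Erdos} added that if the conjecture is false then one should determine $h(n)$; this is Problem 1034 in \cite{Bloom}. Ma and Tang \cite{MT} disproved the conjecture by joining an independent set to a disjoint union of cliques. Their construction and the book theorem give
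$$(1/6-o(1))n\le h(n)\le \big(2-\sqrt{5/2}+o(1)\big)n=(0.41886\ldots+o(1))n,$$
and to our knowledge these were the best bounds available. Our main result determines the constant. Put
$$c^*=\frac{36-5\sqrt3}{66}=0.4142385\ldots$$

\begin{theorem}\label{thm:main}
Every graph with $n$ vertices and more than $n^2/4$ edges has a triangle $T$ with $|Y(T)|>c^*n$. Moreover, $h(n)=c^*n+O(1)$.
\end{theorem}

The upper bound is the construction of Ma and Tang with optimized parameters. Let $\Delta^*=(6+\sqrt3)/11$ and $k=\lfloor\Delta^*n/6\rfloor-1$. Join six disjoint cliques of size $k$ completely to an independent set of size $n-6k$. The number of edges is $6kn-33k^2-3k$. At $k=\Delta^*n/6$ the function $6kn-33k^2$ equals $n^2/4$ and has derivative $-\sqrt3n$, so our graph has more than $n^2/4$ edges when $n$ is large. For every triangle $T$, the set $Y(T)$ consists of one clique and the independent set. Hence $|Y(T)|=n-5k=c^*n+O(1)$.

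If the number of cliques did not have to be an integer, this construction would give the constant $\sqrt2-1=0.4142135\ldots$. The first step of our proof is the corresponding lower bound.

\begin{theorem}\label{thm:approx}
Let $b\ge\sqrt2-1$. If $G$ has $n$ vertices and $|Y(T)|\le bn$ for every triangle $T$, then
$$e(G)\le\Big(\frac14+\frac{2+\sqrt2}{8}\,(b-\sqrt2+1)\Big)n^2.$$
\end{theorem}

\subsection{Proof ideas}
We find the triangle inside a carefully chosen clique. As in the theorem of Motzkin and Straus \cite{MS}, we consider probability vectors $p$ supported on cliques. We write the uniform distribution as an average of such vectors so that the average of $\|p\|^2$ is minimal. Duality gives a potential $\theta$ on the vertices, and an exchange argument bounds $\theta_w$ in terms of the non-neighbours of $w$ in any clique that is used. Inside each clique we choose a random triangle, using a sampling scheme of Brewer \cite{Brewer} and Durbin \cite{Durbin}. We then prove an inequality involving one clique and one vertex. It contains a correction term, built from $\theta$, which averages to zero. Averaging gives Theorem \ref{thm:approx}.

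Since $c^*-(\sqrt2-1)<3\cdot10^{-5}$, this inequality is nearly tight in any counterexample to Theorem \ref{thm:main}. It follows that such a graph is close to the join of an independent set $S$ with a set $B$. We tile $B$ with triangles to get an exact inequality for the number of edges, and use it to find six vertices whose neighbourhoods in $B$ are large and almost disjoint. These do not fit into $B$.

\vspace{0.25cm}
Theorem \ref{thm:approx} is proved in Section \ref{sec:approx}, apart from the key inequality, which is verified in Section \ref{sec:key}. Section \ref{sec:rough} gives the approximate structure, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. The gap between the two constants is fixed, so the stability argument needs explicit numbers. The numerical estimates are elementary and are included.

\section{Proof of Theorem \ref{thm:approx}}\label{sec:approx}
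We work with graphs whose vertices have positive weights $\nu_x$ of total $1$. From now on $|U|$ is the weight of $U$, and $\int_U\varphi=\sum_{x\in U}\nu_x\varphi(x)$. Let $\rho(U)$ be the sum of $\nu_x\nu_y$ over ordered adjacent pairs in $U$, and let $\rho=\rho(V)$. For uniform weights, $\rho=2e(G)/n^2$. The order of $G$ plays no further role, and we reuse the letter $n$. A vertex counts as a non-neighbour of itself.

We assume throughout that $|Y(T)|\le b$ for every triangle $T$. In particular, adjacent vertices have common neighbourhood of weight at most $b$. Put
$$r=1/\sqrt2,\qquad \sigma_0=1-r,\qquad \lambda=1+r,\qquad b_0=\sqrt2-1,$$
so that $\lambda(1-b_0)=1$. A \emph{clique vector} is a probability vector on $V$ whose support is a clique.

\begin{lemma}\label{lem:dec}
There are $\theta\in\mathbb R^V$ and a random clique vector $p$, taking finitely many values, with the following properties. We have $\Ex p=\nu$, and $2\langle\theta,q\rangle\le\|q\|^2+\frac12$ for every clique vector $q$, with equality for every value of $p$.
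\end{lemma}
\begin{proof}
Take the convex hull of the compact set of points $(q,\|q\|^2)$, where $q$ is a clique vector. It projects onto the whole simplex, and $\nu$ is in the relative interior of the simplex. So the lowest point of the hull above $\nu$ has a non-vertical supporting hyperplane, which we write as $q\mapsto2\langle\theta,q\rangle-\frac12$. This point is a finite convex combination of points $(p,\|p\|^2)$, all of which lie on the hyperplane.
\end{proof}

Fix a value of $p$, with support $K$, and put
$$E=\tfrac12\big(\tfrac12-\|p\|^2\big),\qquad t=\big(\max_xp_x-\tfrac12\big)_+,\qquad u=\tfrac13-E\ge\tfrac1{12}.$$
As $p$ minimizes $\|q\|^2-2\langle\theta,q\rangle$ among the vectors supported on $K$, the difference $\theta_x-p_x$ is constant on $K$. The equality in Lemma \ref{lem:dec} then gives
$$\theta_x=p_x+E\qquad(x\in K).$$
Given also a vertex $w$, let $N$ be the set of its neighbours in $K$, let $M=K\setminus N$, and put
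\begin{gather*}
m=p(M),\quad n=1-m,\quad A=\alpha^2=\sum_{x\in M}p_x^2,\quad B=\sum_{x\in N}p_x^2,\quad \beta=m-\alpha,\\
a=m^2-A,\quad y=n^2-B,\quad e=2m-1,\quad d=m-r,\quad \eta=\theta_w-E.
\end{gather*}
We claim that if $m<1$ then
\begin{equation}\label{eq:exchange}
\eta\le\eta^*:=\sqrt{2m^2+2A}-m .
\end{equation}
Indeed, apply Lemma \ref{lem:dec} to the vector $q$ which has weight $\tau$ at $w$ and is proportional to $p$ on $N$. This gives $2\tau\eta\le\tau^2+A+(m-\tau)^2B/n^2\le\tau^2+A+(m-\tau)^2$. Now take $\tau=\sqrt{(m^2+A)/2}$, or let $\tau\to0$ if $m=0$. Note that $\eta^*\ge\alpha$.

Call $p$ \emph{light} if all its entries are below $\frac12$, and \emph{heavy} otherwise. For light $p$, define the Brewer--Durbin weights of the pairs in $K$ by
$$\mu_{xx'}=\frac{p_xp_{x'}(k_x+k_{x'})}{1+\sum_zp_zk_z},\qquad\text{where } k_x=\frac1{1-2p_x}.$$
One checks directly that $\sum_{x'\ne x}\mu_{xx'}=p_x$. Let $\mu(U)$ be the total weight of the pairs inside $U$. For heavy $p$ put $\mu=0$.

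\begin{lemma}\label{lem:triples}
The triangles in $K$ can be given non-negative weights, of total $W=2E+2t^2\le\frac12$, with the following property. For every $M\subseteq K$, the weight $W(M)$ of the triangles with at least two vertices in $M$ is
$$W(M)=\begin{cases}a-e\mu(M)&\text{if } m\le\frac12,\\ a-\frac{e^2}2+2t^2-e\mu(N)&\text{if }m>\frac12.\end{cases}$$
\end{lemma}
\begin{proof}
Note that $a-e^2/2=\frac12-n^2-A=2E-y$. If $p$ is light, give $xx'z$ the weight $\mu_{xx'}p_z+\mu_{xz}p_{x'}+\mu_{x'z}p_x$. Then
$$W(M)=\sum_{\{x,x'\}\subseteq M}\mu_{xx'}(1-p_x-p_{x'})+\sum_{x\in M,\,x'\in N}\mu_{xx'}(m-p_x)=\mu(M)+m\big(m-2\mu(M)\big)-A.$$
This is the first formula. The second follows since $\mu(M)-\mu(N)=e/2$, and $M=K$ gives $W=2E$.

If $p_z\ge\frac12$, give each triangle $zxx'$ the weight $2p_xp_{x'}$, and all other triangles weight $0$. Then $W=2E+2t^2\le\frac14$. Moreover $W(M)=a$ if $z\notin M$, and $W(M)=W-y$ if $z\in M$. (If $z\in M$ and $m\le\frac12$ then $W(M)=a=0$.)
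\end{proof}

Let $f(\theta)=\frac23\theta-\frac19+(\frac13-\theta)_+^2$. This function is convex and equals $\theta^2$ for $\theta\le\frac13$. Define
$$F(w,x)=\begin{cases}\theta_x-\theta_w&\text{if $w,x$ are adjacent},\\ f(\theta_w)-f(\theta_x)&\text{otherwise},\end{cases}$$
and
$$\Lambda=\Lambda(p,w)=m+\sum_{x\in K}p_xF(w,x)-\tfrac12+W-\lambda W(M).$$
Substituting $\theta_x=p_x+E$ and writing $g(\eta)=m(u-\eta)_+^2-(1-\frac53m)\eta$, we get
\begin{equation}\label{eq:Lambda}
\Lambda=m-\tfrac53A+g(\eta)-\sum_{x\in M}p_x(u-p_x)_+^2+2t^2-\lambda W(M).
\end{equation}
The function $g$ is non-increasing when $m\le\frac35$. The following is our key inequality.

\begin{lemma}\label{lem:key}
We always have $\Lambda\ge0$. More precisely:
\begin{enumerate}
\item If $m\le\frac35$ then $\Lambda\ge W(M)/200+g(\eta)-g(\eta^*)$. If $m\le\frac12$ then $2t^2$ may be added to the right-hand side.
\item If $m\ge\frac35$ and $\alpha\ge0.2$ then $\Lambda\ge0.0036$.
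\item If $m\ge\frac35$ and $\alpha\le0.2$ then
$$\Lambda\ge0.28d^2+A(0.257-\alpha)+\Big(0.18n+\frac{0.4-\alpha}{12}\Big)y+mJ,$$
where $\vartheta=n/(2m)$ and $J=f(\theta_w)-f(\vartheta)-2\vartheta(\theta_w-\vartheta)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Choose $w$ according to $\nu$, independently of $p$. Since $\Ex p=\nu$ and $F$ is antisymmetric, we have $\Ex m=1-\rho$ and $\Ex\sum_xp_xF(w,x)=0$. A triangle $T\subseteq K$ has at least two vertices in $M$ exactly when $w\notin Y(T)$. So for every $p$,
\begin{equation}\label{eq:WM}
\Ex_wW(M)\ge(1-b)W.
\end{equation}
Therefore
\begin{equation}\label{eq:average}
0\le\Ex\Lambda\le\tfrac12-\rho+\lambda(b-b_0)\,\Ex W .
\end{equation}
As $W\le\frac12$, we get $\rho\le\frac12+\frac\lambda2(b-b_0)$, as required.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}
Every $x\in M$ has $p_x\le\alpha$, so by convexity
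$$\sum_{x\in M}p_x(u-p_x)_+^2\le\Phi_0(u):=\beta u^2+\alpha(u-\alpha)_+^2 .$$
Note that $u=\frac1{12}+\frac{A+B}2=u_1-\frac y2$, where
$$u_1=\tfrac1{12}+\tfrac12(A+n^2)=\tfrac13-\tfrac a2+\tfrac{e^2}4 .$$
For $m\le\frac35$, let $\Lambda^*$ be the value of \eqref{eq:Lambda} at $\eta=\eta^*$. Then $\Lambda=\Lambda^*+g(\eta)-g(\eta^*)\ge\Lambda^*$, and
\begin{equation}\label{eq:star}
\Lambda^*=\tfrac53a+(1-\tfrac53m)\xi-\Phi+2t^2-\lambda W(M),
\end{equation}
where
$$\xi=m-\eta^*=\frac{a}{m+\sqrt{(m^2+A)/2}}\ge\frac a{2m},\qquad \Phi=\sum_{x\in M}p_x(u-p_x)_+^2-m(u-\eta^*)_+^2 .$$
We have $\Phi\le\Phi_0(u)$, and also $\Phi\le2u\sum_{x\in M}p_x(\eta^*-p_x)=2u(a-m\xi)\le ua$. Put $\lambda'=\lambda+\frac1{200}<1.71211$.

\paragraph{Case 1: $m\le\frac12$.} If $a=0$ then $\Lambda^*=2t^2$ and $W(M)=0$, so assume that $a>0$. Put $z=1-2m$ and $\zeta=z^2/(1-z)$. By \eqref{eq:star} it suffices to show that
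\begin{equation}\label{eq:case1}
0.1212+z+\zeta\ge\Phi/a+\lambda'z\mu(M)/a .
\end{equation}
If $u\le m$ then $(u-\alpha)_+\le u\beta/m$. Hence $\Phi_0(u)\le\beta u^2(1+\alpha\beta/m^2)\le au^2(m^2-\frac A2)/m^3$, and the AM--GM inequality gives
\begin{equation}\label{eq:amgm}
\Phi/a\le\tfrac4{27}j^3,\qquad\text{where } j=m+\frac{1+6B}{12m}.
\end{equation}

Suppose first that $p$ is heavy, so that $\mu=0$ and $u\le\frac13+\frac{z^2}4$. For $z\ge\frac15$, the bound $\Phi/a\le u$ gives \eqref{eq:case1}. For $z\le\frac15$, use \eqref{eq:amgm} with $B\le n^2$. The resulting bound is convex in $z$, so it is at most $0.1142+0.31z$, which again suffices.

Now let $p$ be light, and put $v=1-2B/n\in(0,1]$. We claim that
\begin{equation}\label{eq:mu}
z\mu(M)\le a\,\frac{zv}{z+v}.
\end{equation}
We may assume that $z>0$. For distinct $x,x'\in M$ put $U=(k_x+k_{x'})/2$. By convexity $U\le n/z$. Also $1+p_xk_x+p_{x'}k_{x'}=U$, and by Cauchy--Schwarz the sum of $p_ik_i$ over $i\in N$ is at least $n/v$. Thus $\mu_{xx'}\le2p_xp_{x'}U/(U+n/v)\le2p_xp_{x'}v/(z+v)$, and summing gives \eqref{eq:mu}. We will use that $zv/(z+v)\le s^2z+(1-s)^2v$ for every real $s$.

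For $z\ge\frac13$ take $s=\frac23$. The right-hand side of \eqref{eq:case1} is then at most $u+0.191v+0.761z$. Since $u\le\frac1{12}+\frac{m^2}2+\frac{n(1-v)}4$, this is at most $\frac13+0.761z$, and \eqref{eq:case1} follows.

For $z\le\frac13$ we have $u\le\frac13\le m$. Taking $s=0.79$, it suffices to show that
$$0.1212-0.0686z+\zeta\ge\tfrac4{27}j^3+0.0756v.$$
The right-hand side is convex in $v$, so we check $v=1$ and $v=0$. At $v=1$ we have $j\le\frac23$, and we need $0.0017-0.0686z+\zeta\ge0$, which holds as $\zeta\ge z^2$. At $v=0$ we have $j=\frac{11}{12}+\frac z6+\frac23\zeta\le\frac{13}{12}$, so convexity gives $\frac4{27}j^3\le0.1142+0.0743z+0.297\zeta$. We need $0.007-0.1429z+0.703\zeta\ge0$. Multiplying by $1-z$ gives a quadratic with negative discriminant.

\paragraph{Case 2: $\frac12<m\le\frac35$.} Here $0<e\le0.2$ and $t\le(\alpha-\frac12)_+$. By \eqref{eq:star} and Lemma \ref{lem:triples}, it suffices to show that
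$$Q:=(1-\tfrac53m)\xi-0.0455a+0.856e^2-1.425t^2-\Phi_0(u_1)\ge0.$$
Put $u_0=\frac1{12}+\frac{n^2}2\in[0.1633,0.2084]$, so that $u_1=u_0+\frac A2$.

Suppose first that $\alpha\le u_1$. Then $\alpha<0.237$, so $t=0$ and $\xi\ge0.56a/m$. Also
$$\Phi_0(u_1)\le mu_1^2-u_1A\le mu_0^2-nu_0A\le au_0^2/m,$$
since $mn\ge u_0$. So $Q\ge a\big((0.56-u_0^2)/m-0.97884\big)+0.856e^2$. If the bracket is negative, we replace $a$ by $m^2$. The function $mu_0^2$ is convex on our interval, and bounding it by its chord gives $Q\ge0.0135-0.181e+0.611e^2>0$.

Now suppose that $\alpha\ge u_1$. Then $\Phi_0(u_1)=\beta u_1^2$ and $\beta<0.44$. By convexity $\sqrt{(m^2+A)/2}\le m-\sigma_0\beta$, which gives $\xi\ge\beta-(\sqrt2-1)\beta^2/m\ge\beta(1-0.83\beta)$. As $a=\beta(1+e-\beta)$, we get
$$Q\ge\beta\big(0.121-0.879e-0.093\beta+0.69\beta e-u_1^2\big)+0.856e^2-1.425t^2 .$$
Note that $u_1=u'-e(2\beta-e)/4$, where $u'=\frac13-\frac{\beta(1-\beta)}2\ge\frac5{24}$.

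If $e\ge2\beta$ then $t\le\frac e2-\beta$ and $u_1^2\le\frac19+0.034e$. Hence $Q\ge0.499e^2-1.52\beta^2\ge0$.

If $e\le2\beta$ then $t=0$ and $u_1^2\le u'^2-0.09e(2\beta-e)$. Hence
$$Q\ge0.0098\beta+\beta^2(0.24-0.584\beta+0.5\beta^2-0.25\beta^3)-\beta e(0.879-0.87\beta)+0.816e^2 .$$
Minimizing over $e$ gives $Q\ge0.0098\beta+\beta^2(0.003-0.116\beta+0.158\beta^2)\ge\beta(0.0098-0.019\beta)\ge0$. This proves Item 1.

\paragraph{Case 3: $m\ge\frac35$.} Put $v=\frac13-\vartheta$, so that $mv=(5m-3)/6\ge0$. Then $g(\eta)=2mvu-mv^2+mJ$. Since $\Phi_0(u_1)-\Phi_0(u)\ge\beta uy$ and $m-\lambda(\frac12-n^2)=\lambda d^2$, formula \eqref{eq:Lambda} gives
\begin{equation}\label{eq:P}
\Lambda\ge P+y\Big(\beta u-\frac{5m-3}6\Big)+\lambda e\mu(N)+mJ,
\end{equation}
where
$$P=\lambda d^2+(\lambda-\tfrac53)A-m(u_1-v)^2+\alpha\big(u_1^2-(u_1-\alpha)_+^2\big)-\sqrt2\,(\alpha-\tfrac12)_+^2 .$$
If $\alpha\le0.4$ then all entries of $p$ are at most $0.4$, so $\mu(N)\ge y/6$. Using $u\ge\frac1{12}$, the two middle terms of \eqref{eq:P} add up to at least $(0.18n+\frac{0.4-\alpha}{12})y$. In general they add up to at least $-n^2(5m-3)/6\ge-0.008$. It remains to bound $P$.

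We have $u_1-v=\frac A2-\frac{kd}m$, where
$$k=\tfrac12(m+r)(2-m)=k_0-d\big(0.0606\ldots+\tfrac d2\big),\qquad k_0=\sqrt2-\tfrac12.$$
The function $k^2/m$ is decreasing on $[\frac35,1]$. Hence $\lambda-k^2/m$ is at least $0.3117$, and it is at least $0.525$ when $d\ge0$. Since $A\le\frac12$ when $d\le0$, in both cases
$$\lambda d^2-m(u_1-v)^2\ge0.28d^2+k_0Ad-mA^2/4 .$$
Moreover $u_1\ge U-\sigma_0d$, where $U=\frac1{12}+\frac{\sigma_0^2}2+\frac A2$, and $d\ge\frac35-r>-0.1072$.

If $\alpha\le0.2$ we use $u_1^2-(u_1-\alpha)_+^2\ge\alpha(2u_1-\alpha)$. This gives
$$P\ge0.28d^2+A\big(0.2928+(k_0-2\sigma_0)d-\alpha\big)\ge0.28d^2+A(0.257-\alpha),$$
which proves Item 3.

If $\alpha\ge0.2$ then $\alpha\ge u_1$, and $u_1^2\ge U^2-2\sigma_0Ud$. So
\begin{equation}\label{eq:P2}
P\ge0.28d^2+P_1d+P_0-\sqrt2\,(\alpha-\tfrac12)_+^2,
\end{equation}
where
\begin{align*}
P_1&=k_0A-\tfrac14A^2-2\sigma_0\alpha U\approx-0.0739\alpha+0.9142\alpha^2-0.2929\alpha^3-0.25\alpha^4,\\
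P_0&=(\lambda-\tfrac53)A-\tfrac r4A^2+\alpha U^2\approx0.0159\alpha+0.0404\alpha^2+0.1262\alpha^3-0.1768\alpha^4+0.25\alpha^5 .
\end{align*}
For $0.2\le\alpha\le0.4$ we have $0<P_1\le0.23\alpha$, and therefore
\begin{equation}\label{eq:P3}
P\ge P_0-P_1^2/1.12\ge0.0159\alpha-0.0069\alpha^2+0.0949\alpha^3\ge0.0036 .
\end{equation}
For $\alpha\ge0.4$ we have $P_1\ge0.09$, so the right-hand side of \eqref{eq:P2} increases with $d$. For $\alpha\le0.6$ substitute $d=\frac35-r$. The resulting function of $\alpha$ is increasing on $[0.4,0.5]$ and concave on $[0.5,0.6]$. Its values at $0.4$ and $0.6$ exceed $0.012$ and $0.016$. For $\alpha\ge0.6$ substitute $d=\alpha-r$. With $x=\alpha-0.9\in[-0.3,0.1]$, the resulting quartic is
$$\approx0.0121-0.0016x+x^2(0.1308+0.1931x-0.2929x^2),$$
which exceeds $0.0118$. So $\Lambda\ge0.0118-0.008$ for $\alpha\ge0.4$. This proves Item 2 and the lemma. \qed

\section{The approximate structure}\label{sec:rough}
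From now on $b=c^*$, and we assume for contradiction that $\rho>\frac12$. Splitting a vertex into non-adjacent twins, with the same total weight, preserves our assumptions, and we do so freely. Let $\miss(U,U')=\int_U|U'\setminus N(w)|$, where $N(w)$ is the neighbourhood of $w\in U$.

\begin{lemma}\label{lem:rough}
After splitting vertices, there are a partition $V=H\cup L$ and sets $S^*\subseteq H$, $C^*\subseteq L$ such that:
\begin{enumerate}
\item $|S^*|\ge0.271$, and $|C^*\setminus R|\ge0.656$ for every triangle-free set $R$;
\item $\miss(H,C^*)+2.5\miss(L,S^*)\le\varepsilon:=0.00143$.
\end{enumerate}
\end{lemma}

By \eqref{eq:average},
\begin{equation}\label{eq:budget}
0\le\Ex\Lambda<4.28\cdot10^{-5}\,\Ex W\le2.14\cdot10^{-5}.
\end{equation}
For a value of $p$, let $s$ be a heaviest vertex, let $c^2=\|p\|^2-p_s^2$, and put
$$\chi=\tfrac14(p_s-\sigma_0)^2+\tfrac16c^2,\qquad\gamma=5.5\cdot10^{-4}.$$
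Call $p$ \emph{good} if $\chi<\gamma$. We first show that most values of $p$ are good.

\begin{claim}\label{cl:chi}
If $m\ge\frac35$ then $\Lambda\ge\min(\chi,\gamma)$.
\end{claim}
\begin{proof}
Suppose that $\Lambda<\gamma$. Items 2 and 3 of Lemma \ref{lem:key} give $\alpha<0.06$ and $|d|<0.0444$. It follows that $\Lambda\ge0.28d^2+0.197A+0.073y$, and so $y<0.0076$. Let $x$ be a heaviest vertex of $N$ and let $\delta=n-p_x$. From $y\ge n\delta$ we get $p_x>0.217$, so $x=s$. From $y\ge2p_x\delta$ we get $\delta\le2.31y<0.018$. Hence
$$\chi\le\tfrac14(|d|+\delta)^2+\tfrac16(A+\delta^2)\le\tfrac14d^2+\tfrac16A+0.07y\le\Lambda.\qedhere$$
\end{proof}

\begin{claim}\label{cl:most}
Every value of $p$ satisfies $\Ex_w\Lambda\ge0.585\min(\chi,\gamma)$.
\end{claim}
\begin{proof}
If $W\ge0.11$, then Lemma \ref{lem:key} and Claim \ref{cl:chi} give $\Lambda\ge\min(\chi,\gamma)W(M)/W$ for every $w$, and we are done by \eqref{eq:WM}.

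To handle the other values, we first show that $V_0=\{w:\theta_w\le0.26\}$ is large. For every $p$ and every $w\notin V_0$ we have $\Lambda\ge8.2\cdot10^{-4}\,W(M)$. This is clear under Items 1 and 2 of Lemma \ref{lem:key}. Under Item 3 we have $\vartheta\le r-\frac12+1.18|d|$, so
$$\Lambda\ge0.28d^2+0.6(0.0528-1.18|d|)_+^2\ge4.1\cdot10^{-4}.$$
By \eqref{eq:WM}, \eqref{eq:budget} and the independence of $p$ and $w$, we get $(1-b)\Ex W\le(|V_0|+0.0522)\Ex W$. Thus $|V_0|\ge0.533$.

Now suppose that $W<0.11$, so that $E<0.055$. We claim that
\begin{equation}\label{eq:cross}
\Lambda\ge0.0032\quad\text{if $w\in V_0$ and some $x\in M$ has $\theta_x\ge\tfrac13$}.
\end{equation}
For $m\ge\frac35$ this holds because $\alpha\ge p_x>0.2$. For $m\le\frac35$ we have $\eta^*\ge p_x\ge u$, so $\Lambda\ge g(u-0.0733)-g(u)\ge0.0032$.

If $t\ge0.018$ then $\theta_s\ge\frac12+t-t^2>\frac13$. So every $w\in V_0$ has $\Lambda\ge\min(0.0032,2t^2)$, by \eqref{eq:cross} if $s\in M$ and by Item 1 otherwise. Hence $\Ex_w\Lambda\ge3.4\cdot10^{-4}>0.585\gamma$.

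Finally let $t<0.018$, and let $x$ be a second heaviest vertex. If $p_x\le\kappa$ with $\frac14\le\kappa\le0.48$, then convexity gives $W\ge2\kappa(\frac12-t-\kappa)$. Taking $\kappa=0.29$ shows that $p_x>0.29$. If $p_x\le0.334$ then $W\ge0.098$ and $E\ge0.048$, while in any case $E\ge-t^2$. Either way $\theta_s\ge\theta_x\ge\frac13$. The common neighbourhood of $s$ and $x$ has weight at most $b$, so \eqref{eq:cross} gives $\Ex_w\Lambda\ge0.0032(0.533-b)>0.585\gamma$.
\end{proof}

Let $H=\{w:\theta_w\ge0.42\}$ and $L=V\setminus H$.

\begin{claim}\label{cl:good}
Let $p$ be good. Then $s\in H$ and $K\setminus\{s\}\subseteq L$. Put $\beta'=p(M\setminus\{s\})$. If $w\in H$ then $\Lambda\ge0.015\beta'$. If $w\in L$ and $s\in M$ then $\Lambda\ge0.0375p_s$.
\end{claim}
\begin{proof}
As $p$ is good, we have $0.2459<p_s<0.34$, $c^2<0.0033$ and $\|p\|^2<0.1156$. Hence $E<0.22$, $0.113<u<0.1412$ and $\theta_s>0.464$. This proves the first assertion. It also shows that $\Phi\le\sum_{x\in M}p_x(u-p_x)_+^2\le0.02\beta'$.

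The denominator in the definition of $\mu$ is at most $2+2\|p\|^2/(1-2p_s)<2.73$, so $\lambda\mu(N)\ge0.625y$. For $m\le\frac12$, \eqref{eq:star} and \eqref{eq:mu} give
\begin{equation}\label{eq:079}
\Lambda^*\ge0.079a-0.02\beta',
\end{equation}
because $\frac{11}6-\lambda>0.1262$ and $\frac{\lambda z}{1+z}-\frac z{1-z}\le\frac12(\sqrt\lambda-1)^2<0.047$.

\emph{Suppose that $s\in M$ and $m\le\frac35$.} Then \eqref{eq:079} also holds for $m>\frac12$. Indeed, there $a\le0.3$ and $y\ge0.156$, so \eqref{eq:star} gives
$$\Lambda^*\ge a(0.1262-e)+0.853e^2+0.097e-0.02\beta',$$
and $a(0.0472-e)+0.097e+0.853e^2\ge0$. Since $a\ge2p_s\beta'$, we obtain $\Lambda\ge0.018\beta'$. If $w\in L$ then $\eta\le\eta^*-0.044$, so
$$\Lambda\ge0.044(1-\tfrac53m)+0.079(m^2-p_s^2-0.0033)-0.02(m-p_s)\ge0.0164-0.0027>0.0375p_s .$$

\emph{Suppose that $s\in M$ and $m\ge\frac35$.} Then $0.24<\alpha<0.34$ and $y\ge n^2-0.0033$. By \eqref{eq:P}, we have $\Lambda\ge P+(0.529m-0.164)y$. If $d\le0$, then \eqref{eq:P3} gives $\Lambda\ge0.0036+0.153\cdot0.082$. If $d\ge0$, then $d+n=\sigma_0$, and \eqref{eq:P2} gives
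$$\Lambda\ge0.0036+0.28d^2+0.21(n^2-0.0033)\ge0.0029+0.12\sigma_0^2.$$
In both cases $\Lambda\ge0.013$, which implies both required bounds.

\emph{Suppose that $s\in N$ and $w\in H$.} Then $\beta'=m$, $A<0.0033$ and $\eta\ge0.2$. By \eqref{eq:exchange} we have $m\ge0.47$. So for $m\le\frac12$, \eqref{eq:079} gives $\Lambda\ge0.016m$. For $m>\frac12$, \eqref{eq:Lambda} gives
$$\Lambda\ge\lambda d^2-0.02m-(1-\tfrac53m)\eta+0.625e(n^2-0.1156)_+ .$$
The last term is concave on $[0.5,0.66]$. So it is at least $0.055(m-0.5)$ for $m\le0.6$, and at least $0.092(0.66-m)$ for $m\ge0.6$. In the first range $\eta\le\eta^*\le0.424m$, and we get
$$\Lambda-0.015m\ge2.4137m^2-2.8183m+0.826>0.$$
In the second range we use $\eta\ge0.2$, and get $\Lambda-0.015m\ge\lambda d^2+0.2064d+0.0065>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rough}]
Define two measures by averaging over $p$, with the values that are not good contributing zero. The first is the average of the restriction of $p$ to $s$, and the second is the average of its restriction to $K\setminus\{s\}$. Their sum is at most $\nu$. So after splitting vertices they are the restrictions of $\nu$ to sets $S^*\subseteq H$ and $C^*\subseteq L$. Item 2 follows from Claim \ref{cl:good} and \eqref{eq:budget}.

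Put $\omega=\min(\chi/\gamma,1)$. By Claim \ref{cl:most} and \eqref{eq:budget}, $\Ex\omega\le0.0666$. For good $p$ we have $|p_s-\sigma_0|\le2\sqrt{\gamma\omega}\le\sigma_0\omega+\gamma/\sigma_0$. Hence $|S^*|\ge\sigma_0(1-0.0666)-\gamma/\sigma_0\ge0.271$.

A triangle-free set $R$ contains at most two vertices of $K\setminus\{s\}$, and these have $p$-weight at most $\sqrt2c$. For good $p$ we have $|p_s-\sigma_0|+\sqrt2c\le4\sqrt{\gamma\omega}\le r\omega+4\gamma/r$. Hence $|C^*\setminus R|\ge r(1-0.0666)-4\gamma/r\ge0.656$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We continue to assume that $b=c^*$ and $\rho>\frac12$. We need only Lemma \ref{lem:rough}, so the letters of the previous sections are free again. Put $l=2.5\miss(L,S^*)$, and define
\begin{gather*}
S_0=\{w\in H:|C^*\setminus N(w)|\le0.1\},\qquad S'=S^*\cap S_0,\\
m'(w)=|S'\setminus N(w)|,\qquad B_0=\{w:m'(w)\le0.04\}.
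\end{gather*}
Any two vertices of $S_0$ have common neighbourhood of weight at least $0.456>b$, so $S_0$ is independent. We have $|H\setminus S_0|\le10\miss(H\setminus S_0,C^*)$ and $|L\setminus B_0|\le10l$. Hence $|S'|\ge0.2567$, the sets $S_0$ and $B_0$ are disjoint, and
\begin{equation}\label{eq:exc}
|V\setminus(S_0\cup B_0)|\le0.0143,\qquad|C^*\setminus B_0|\le0.0143,\qquad\int_{B_0}m'\le0.4\varepsilon .
\end{equation}
Let $S$ consist of $S_0$ and of all $w\notin S_0\cup B_0$ with $|N(w)\cap S_0|\le0.02$. Put
$$B=V\setminus S,\qquad X=B\setminus B_0,\qquad\sigma=|S|,\qquad\Delta=|B|,\qquad s=b-\sigma .$$
Every vertex of $S\cap L$ has $m'\ge0.2367$. So $|S\cap L|\le1.7l$ and $|C^*\cap B|\ge0.6535$.

For $w\in B$ let $N_B(w)=N(w)\cap B$, $d(w)=|N_B(w)|$ and $m(w)=|S\setminus N(w)|\ge m'(w)$. For $u\in S$ let $\bar m(u)=|B\setminus N(u)|$. Put $\delta(w)=s+2m(w)-d(w)$. Counting edges gives
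\begin{equation}\label{eq:Z}
\rho=\Delta(1+b-\Delta)-Z,\qquad\text{where } Z=\int_B\delta-\rho(S).
\end{equation}
If $x,y\in B$ and $u\in S$ form a triangle, then $|Y(xyu)|\le b$ implies that
\begin{equation}\label{eq:union}
|N_B(x)\cup N_B(y)|\le s+m(x)+m(y)+\bar m(u).
\end{equation}

\begin{claim}\label{cl:deg}
For $w\in B$ put $D(w)=d(w)-s-m(w)$ and $k=|N(w)\cap S'|$. Then for every $u\in N(w)\cap S$,
$$D(w)\le\bar m(u)+1.7l+\frac{\miss(S\cap H,C^*)}{0.067+m(w)}.$$
If $k>0$ then $D(w)\le\varepsilon\max(15,\,1.7+0.4/k)$. In particular, $D(w)\le0.0215$ if $k\ge0.03$.
\end{claim}
\begin{proof}
We may assume that $D(w)>\bar m(u)$. Then the common neighbours of $w$ and $u$ in $C^*\cap B$ have weight at least $s+m(w)-\Delta+0.6535\ge0.067+m(w)$. Choose one of them, $y$, with $m(y)$ minimal. Then $m(y)\le|S\cap L|+\miss(S\cap H,C^*)/(0.067+m(w))$, and \eqref{eq:union} gives the first assertion.

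For the second, choose $u\in N(w)\cap S'$ with $\bar m(u)$ minimal. Then $\bar m(u)\le10\miss(B\cap H,C^*)+0.4l/k$, and we use Item 2 of Lemma \ref{lem:rough}.
\end{proof}

For $w\in X$ let $\ell(w)=\frac14\big(3m'(w)/|S'|-1\big)_+\le\frac12$. For $x\in B_0$ define
$$\delta'(x)=\delta(x)-\tfrac12m(x)+\int_{X\setminus N(x)}\ell+\frac{3|X|m'(x)}{2|S'|},\qquad g(x)=\frac12-\frac{3m'(x)}{2\cdot0.136}>0 .$$

\begin{claim}\label{cl:tile}
Let $T$ be a triangle in $B_0$, and let $j(w)$ be the number of neighbours of $w$ in $T$. Then
$$\sum_{x\in T}\delta'(x)\ge\int_{\{w\in B_0:\ j(w)\le2\}}g(w)j(w)\ge0 .$$
\end{claim}
\begin{proof}
Put $m'(T)=\sum_{x\in T}m'(x)$. The common neighbours of $T$ in $S'$ have weight at least $|S'|-m'(T)\ge0.136$. Choose one of them, $u$, at random according to weight, and then choose one of the four triangles of $T\cup\{u\}$ uniformly. Let $\pi(w)$ be the probability that $w$ has at least two neighbours in the chosen triangle. Then $\int_V\pi\le b$.

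Let $q$ be the probability that $u$ is not adjacent to $w$. For $j=0,1,2,3$ respectively, $\pi(w)$ equals $0$, $\frac{1-q}2$, $1-\frac q2$, $1$. This gives the following bounds.
\begin{itemize}
\item If $w\in S$ then $\pi(w)\ge1-\frac{3-j}2$.
\item If $w\in B_0$ then $q\le m'(w)/0.136$. So $\pi(w)\ge\frac j3$, and $\pi(w)\ge\frac j3(1+g(w))$ when $j\le2$.
\item If $w\in X$ then $q\le(m'(w)+m'(T))/|S'|$. So $\pi(w)\ge\frac j3-\frac{3-j}3\ell(w)-\frac{m'(T)}{2|S'|}$.
\end{itemize}
Integrating these bounds and multiplying by $3$ gives the claim.
\end{proof}

Choose weights $z_T\ge0$ on the triangles in $B_0$, subject to $\sum_{T\ni x}z_T\le\nu_x$, so as to maximize $\sum_Tz_T\sum_{x\in T}(C-\delta'(x))$, where $C>\max\delta'$ is a constant. After splitting vertices, this is a family of disjoint triangles, called \emph{tiles}, in each of which the three vertices have equal weight. Let $U$ be their union and let $R=B_0\setminus U$. By maximality $R$ is triangle-free, so $|U|\ge0.6417$ by Lemma \ref{lem:rough} and \eqref{eq:exc}. Put $\mathcal M=\int_{B_0}m$.

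\begin{claim}\label{cl:Z}
$Z\ge0.4\int_U\delta'+\int_R(\delta')_++0.19\mathcal M+0.015|X|$.
\end{claim}
\begin{proof}
By the definition of $\delta'$ and \eqref{eq:exc},
$$Z\ge\int_{B_0}\delta'+\tfrac12\mathcal M-\rho(S)+\int_X\varphi,\qquad\text{where }\varphi=\delta-\ell\cdot(\Delta-d)-0.0034 .$$
We bound the terms one by one.

\emph{The edges in $S$.} For adjacent $u,u'\in S$ we have $|B_0\setminus N(u)|+|B_0\setminus N(u')|\ge|B_0|-b\ge0.227$. Every vertex of $S$ has neighbourhood of weight at most $0.0343$ in $S$. Summing over the edges gives $0.227\rho(S)\le0.0686\mathcal M$, so $\rho(S)\le0.31\mathcal M$.

\emph{The vertices in $R$.} Let $w\in R$ have $\delta'(w)=-x<0$. If $w$ were adjacent to all of some tile, then by maximality $\delta'(w)$ would be at least the average of $\delta'$ on this tile, which is non-negative. So $w$ has at most two neighbours in every tile.

Write $m=m(w)$. Claim \ref{cl:deg} gives $x\le0.0215-m/2$. Also $d(w)\ge s+1.5m+x$, so $|N(w)\cap U|\ge0.055+1.5m+x$. Moreover $g(w)\ge\frac12-11.1\min(m,0.04)$. These bounds imply that
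$$x\le0.6\,g(w)|N(w)\cap U| .$$
Indeed, the worst case is $x=0.0215-m/2$, and by concavity it is enough to check $m=0$ and $m=0.04$. Summing Claim \ref{cl:tile} over the tiles, we get $\int_R(\delta')_-\le0.6\int_U\delta'$.

\emph{The vertices in $X$.} We show that $\varphi(w)\ge0.015$. With $m,D,k$ as in Claim \ref{cl:deg}, we have $\delta=m-D$ and $0\le\Delta-d\le0.5858-m-D$. Also $0.04<m\le\sigma<0.36$.

Suppose first that $k\ge0.03$, so $D\le0.0215$. If $\ell=0$ then $\varphi\ge0.04-0.0215-0.0034$. Otherwise $\ell\le2.93m-0.25$, and $\varphi\ge2.93m^2-0.9034m+0.116>0.04$.

For smaller $k$ we use only $\ell\le\frac12$, which gives $\varphi\ge1.5m-\frac D2-0.2963$. If $0.005\le k\le0.03$, then $m\ge0.2567-k$, and Claim \ref{cl:deg} gives $\varphi\ge0.0875-1.5k-0.000286/k>0.02$.

Finally let $k<0.005$. Put $h_0=\miss(S_0,C^*)$ and $h_1=\miss(H\setminus S_0,C^*)$, so that $h_0+h_1\le\varepsilon$ and $m\ge0.266-10h_1$. Since $w\notin S$, we have $|N(w)\cap S_0|>0.02$. Hence $\sigma\ge m+0.02$, and some $u\in N(w)\cap S_0$ satisfies
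$$\bar m(u)\le|B\setminus C^*|+50h_0\le0.3265-m+50h_0.$$
Claim \ref{cl:deg} gives $D\le\bar m(u)+0.005$. So $\varphi\ge2m-0.4621-25h_0\ge0.0699-25\varepsilon>0.03$.
\end{proof}

In particular $Z\ge0$. The roots of $x(1+b-x)=\frac12$ are $\Delta^*=0.70291\ldots$ and $\Delta^{**}=0.71132\ldots$. By \eqref{eq:Z} and $\rho>\frac12$, we get $\Delta^*<\Delta<\Delta^{**}$ and
\begin{equation}\label{eq:final}
Z<(\Delta-\Delta^*)(\Delta^{**}-\Delta),\qquad 6s-\Delta=5(\Delta-\Delta^*),
\end{equation}
where the equality uses $b=1-\frac56\Delta^*$. It follows that
$$Z<1.77\cdot10^{-5},\qquad0.117<s<0.1256,\qquad\Delta-5s>0.0835,\qquad|X|\le0.0012 .$$
The next claim is where we use that the number of cliques is an integer.

\begin{claim}\label{cl:six}
$6s-\Delta\le461Z$.
\end{claim}
\begin{proof}
Any two vertices of $B_0$ have common neighbourhood of weight at least $0.176$ in $S'$. So by \eqref{eq:union}, adjacent $x,y\in B_0$ satisfy
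\begin{equation}\label{eq:union2}
|N_B(x)\cup N_B(y)|\le s+m(x)+m(y)+e,\qquad\text{where } e=|X|+\frac{\mathcal M}{0.176}\le0.0012 .
\end{equation}
If $x\in B_0$ has $d(x)>s$, then it has a neighbour $y\in B_0$ with $m(y)\le\mathcal M/0.115$. Hence, by Claim \ref{cl:Z}, every $x\in B_0$ has $d(x)\le s+m(x)+0.0014$. Put $\psi=\delta'+0.4m$. Then on $B_0$,
\begin{equation}\label{eq:psi}
\psi\ge s+1.9m-d\ge0.9m-0.0014 .
\end{equation}
A \emph{cell} is a tile or a single vertex of $R$. For $x\in U$ let $c(x)\ge0$ be the average of $\psi$ on the tile of $x$. For $x\in R$ let $c(x)=\delta'(x)_++0.4m(x)$. By Claim \ref{cl:Z},
\begin{equation}\label{eq:cost}
0.4\int_{B_0}c+0.015|X|\le Z .
\end{equation}

For $i=1,\dots,6$ we do the following. Let $U_i=B_0\setminus\bigcup_{j<i}Q_j$, and choose $x_i\in U_i$ minimizing $c$. Put $c_i=c(x_i)$, so that $c_i\le2.5Z/|U_i|$. Let $v_i$ minimize $\psi$ on the cell of $x_i$, so that $\psi(v_i)\le c_i$. Finally, let
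$$Q_i=\{z\in B:|N(z)\cap N(v_i)\cap B_0|\ge0.03\}.$$

Suppose that $c_i\le0.0013$. By \eqref{eq:psi} we have $m(v_i)\le0.003$ and
$$s-c_i\le d(v_i)\le s+0.003+1.12c_i<0.131.$$
By \eqref{eq:union2} and \eqref{eq:psi},
\begin{equation}\label{eq:out}
|N_B(y)\setminus N(v_i)|\le m(y)+c_i+e\qquad\text{for all }y\in N(v_i)\cap B_0 .
\end{equation}
Claim \ref{cl:Z} gives $\mathcal M+0.131e\le9.2Z$. So integrating \eqref{eq:out} over $y$, we get $0.03|Q_i\setminus N(v_i)|\le9.2Z+0.131c_i$. Hence
$$|Q_i|\le s+0.0085+5.5c_i.$$
By induction on $i\le5$, we have $|U_i|\ge0.14(6-i)$, $c_i\le3.2\cdot10^{-4}$ and $|Q_i|<0.14$. Thus $c_1+\dots+c_5\le41Z$, and
$$|U_6|\ge0.0835-0.0012-0.0425-5.5\cdot41Z>0.0358.$$
So $c_6\le70Z<0.0013$. In particular, all six steps can be carried out, and the above estimates hold at each of them.

By \eqref{eq:psi} we have $\psi(x_i)\le3c_i+0.0028$. Either $v_i=x_i$ or these two vertices are adjacent. So \eqref{eq:union2} gives $|N_B(v_i)\setminus N(x_i)|\le\psi(x_i)+m(v_i)+e\le0.011$. For $j<i$ we have $x_i\notin Q_j$, and therefore
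$$|N_B(v_i)\cap N_B(v_j)|\le0.03+|X|+0.011\le0.043 .$$

Let $O$ be the set of vertices in $B_0$ which are adjacent to at least two of $v_1,\dots,v_6$. By \eqref{eq:out}, every $w\in O$ has $d(w)\le2m(w)+0.048$. As $m(w)\le\sigma<0.3$, this gives $\psi(w)\ge0.069-0.1m(w)\ge0.039$. Since $\psi\ge-0.0014$ on all of $B_0$, summing over the cells gives $\int_{B_0}c\ge0.036|O|$. Thus $|O|+|X|\le70Z$ by \eqref{eq:cost}. Finally,
$$6s-111Z\le\sum_{i=1}^6d(v_i)\le\Delta+5(|O|+|X|)\le\Delta+350Z.\qedhere$$
\end{proof}

By Claim \ref{cl:six} and \eqref{eq:final},
$$5(\Delta-\Delta^*)\le461Z\le461\cdot0.0085\,(\Delta-\Delta^*)<4(\Delta-\Delta^*),$$
which is a contradiction. Hence $\rho>\frac12$ forces a triangle $T$ with $|Y(T)|>c^*$. Together with the construction in the introduction, this proves Theorem \ref{thm:main}. \qed

\section{Concluding remarks}
We have determined $h(n)$ up to an additive constant. One can ask the same question for graphs with more edges. In particular, it would be interesting to know how many edges make the conclusion proposed by Erd\H{o}s and Faudree true.

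\begin{problem}
Determine the smallest $\pi$ such that every graph with $n$ vertices and at least $\pi n^2$ edges has a triangle $T$ with $|Y(T)|\ge(1/2-o(1))n$.
\end{problem}

\noindent
Joining an independent set to three cliques of size slightly more than $n/4$ shows that $\pi\ge9/32=0.28125$, and Theorem \ref{thm:approx} gives $\pi<0.2867$.

\begin{thebibliography}{9}
\bibitem{Bloom} T. F. Bloom, Erd\H{o}s Problem \#1034, \texttt{https://www.erdosproblems.com/1034}.
\bibitem{BN} B. Bollob\'as and V. Nikiforov, Books in graphs, \emph{European J. Combin.} 26 (2005), 259--270.
\bibitem{Brewer} K. R. W. Brewer, A model of systematic sampling with unequal probabilities, \emph{Austral. J. Statist.} 5 (1963), 5--13.
\bibitem{Durbin} J. Durbin, Design of multi-stage surveys for the estimation of sampling errors, \emph{Applied Statistics} 16 (1967), 152--164.
\bibitem{Erdos} P. Erd\H{o}s, Some of my favorite solved and unsolved problems in graph theory, \emph{Quaestiones Math.} 16 (1993), 333--350.
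\bibitem{MT} J. Ma and Q. Tang, On Erd\H{o}s problem \#1034, note, 2025; see \cite{Bloom}.
\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.
\end{thebibliography}

\end{document}
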